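\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent{\textbf{#1} }}{\hfill$\Box$\bigskip}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{The Lagrangian of $t$-intersecting uniform hypergraphs\thanks{\textbf{AMS
MSC:} 05C65; 05D05; 05C35.} \thanks{\textbf{Keywords:} \textit{uniform
hypergraph; Lagrangian; complete intersection theorem; Tur\'{a}n density.}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
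\maketitle

\begin{abstract}
The Lagrangian of an $r$-uniform hypergraph $G$ on $n$ vertices is
\[
\lambda(G)=\max_{x_{1}+\cdots+x_{n}=1,\ x_{j}\geq0}\ r!\sum_{\{j_{1},\ldots
,j_{r}\}\in E(G)}x_{j_{1}}\cdots x_{j_{r}}.
\]
We determine how large it can be if any two edges of $G$ share at least $t$
vertices. The main results are:

(I) Let $r\geq t\geq1$. Every $t$-intersecting $r$-graph $G$ satisfies
\[
\lambda(G)\leq\max_{0\leq i\leq r-t}\lambda(F_{i}),
\]
where $F_{i}$ consists of the $r$-sets of positive integers with at least $t+i$
elements in $\{1,\ldots,t+2i\}$.

(II) Regardless of $r$, every such $G$ satisfies $\lambda(G)<5e^{-\alpha t}$,
where $\alpha=0.7968\ldots$ solves $1-\alpha=e^{-2\alpha}$. For each $t$ this is
best possible up to a factor of $10$.

The first statement is the Lagrangian analog of the Ahlswede--Khachatrian
theorem. It proves a conjecture of Bene Watts, Norin and Yepremyan.
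\end{abstract}

\section{Introduction}

The subject of this paper is the largest Lagrangian of a $t$-intersecting
uniform hypergraph.

We begin with the definitions. Let $G$ be an $r$-graph with vertex set
$[n]=\{1,\ldots,n\}$. For a vector $\mathbf{x}=(x_{1},\ldots,x_{n})$ and a set
$S\subset[n]$, put $x^{S}=\prod_{j\in S}x_{j}$. If $p\geq1$, the
\emph{$p$-spectral radius} of $G$ is
\[
\lambda^{(p)}(G)=\max\Big\{r!\sum_{S\in E(G)}x^{S}:\ x_{j}\geq0,\
x_{1}^{p}+\cdots+x_{n}^{p}=1\Big\},
\]
and $\lambda(G)=\lambda^{(1)}(G)$ is the \emph{Lagrangian} of $G$. The
Lagrangian of an infinite $r$-graph is the supremum over its finite subgraphs.

A family of sets is \emph{$t$-intersecting} if $|S\cap S'|\geq t$ for any two of
its members, distinct or not. For $r\geq t\geq1$, the basic examples of
$t$-intersecting $r$-graphs are the \emph{Frankl families}
\[
F_{i}=\{S\subset\mathbb{N}:\ |S|=r,\ |S\cap[t+2i]|\geq t+i\},\qquad
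0\leq i\leq r-t.
\]
Here $F_{0}$ is a star, and $F_{r-t}$ is the complete $r$-graph on $2r-t$
vertices.\medskip

For the number of edges the extremal problem is solved. Erd\H{o}s, Ko and Rado
\cite{EKR61} showed that the star is best when $n$ is large, and Ahlswede and
Khachatrian \cite{AK97} showed that for every $n$ the restriction of some $F_{i}$
to $[n]$ is best. For $p>1$, Keevash, Lenz and Mubayi \cite{KLM14} proved that
the star maximizes $\lambda^{(p)}$ when $n$ is large. A sharp theorem of
Erd\H{o}s--Ko--Rado type for $p=r$ has recently been given by Cao, Lu and Zhang
\cite{CLZ26}.

The case $p=1$ is of a different nature, since the weight may stay on a few
vertices however large $n$ is. Hefetz and Keevash \cite{HK13} proved that among
intersecting $3$-graphs the Lagrangian is maximized by the complete graph on five
vertices, and they conjectured that for $r\geq4$ the star is best. Bene Watts,
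Norin and Yepremyan \cite{BNY19} proved this, and so completed the case $t=1$.
They conjectured in turn that, for all $r$ and $t$, one of the Frankl families is
extremal. Our main result confirms their conjecture.

\begin{theorem}
\label{th1}Let $r\geq t\geq1$. If $G$ is a $t$-intersecting $r$-graph, then
\[
\lambda(G)\leq\max_{0\leq i\leq r-t}\lambda(F_{i}).
\]
\end{theorem}

The right side is found by maximizing polynomials in one variable. Indeed, let
$m=t+2i$, and give $[m]$ total weight $z$. By Maclaurin's inequality, it is best
to spread $z$ evenly over $[m]$, and $1-z$ evenly over as many other vertices as
possible. Hence
\begin{equation}
\lambda(F_{i})=\max_{0\leq z\leq1}\ \sum_{b=t+i}^{r}\binom{r}{b}z^{b}(1-z)^{r-b}
\,\frac{m(m-1)\cdots(m-b+1)}{m^{b}}. \label{Fi}
\end{equation}

In contrast with $t=1$, the star and the complete graph do not suffice in Theorem
\ref{th1}. For instance, let $t=4$ and $r\rightarrow\infty$. Then
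$\lambda(F_{0})\rightarrow e^{-4}$ and $\lambda(F_{r-4})\rightarrow0$, whereas
$z=5.1/r$ in (\ref{Fi}) gives
$\liminf\lambda(F_{1})\geq6.85\cdot0.85^{5}e^{-5.1}>e^{-4}$.

Theorem \ref{th1} leads to a simple bound that does not involve $r$. Let
$\alpha=0.7968\ldots$ be the positive root of $1-\alpha=e^{-2\alpha}$.

\begin{theorem}
\label{th2}Let $t\geq1$.

(I) If $r\geq t$ and $G$ is a $t$-intersecting $r$-graph, then
$\lambda(G)<5e^{-\alpha t}$.

(II) For some $r>t$ there is a $t$-intersecting $r$-graph $G$ with
$\lambda(G)>\frac{1}{2}e^{-\alpha t}$.
\end{theorem}

The papers \cite{HK13} and \cite{BNY19} were motivated by a Tur\'{a}n problem,
and Theorem \ref{th1} has a consequence of the same kind. For $0\leq s<r$, form
an $r$-graph $H_{s}^{r}$ as follows. Start with two edges having exactly $s$
common vertices. For each pair of their vertices that lies in neither edge, add
an edge made of this pair and $r-2$ new vertices. The \emph{Tur\'{a}n density} of
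a family of $r$-graphs is the limit, as $n\rightarrow\infty$, of the largest edge
density of an $r$-graph of order $n$ containing none of them.

\begin{theorem}
\label{th3}If $r\geq2$ and $r\geq t\geq1$, then the Tur\'{a}n density of
$\{H_{0}^{r},\ldots,H_{t-1}^{r}\}$ equals $\max_{i}\lambda(F_{i})$.
\end{theorem}

Our approach comes from the work of Kang, Nikiforov and Yuan \cite{KNY15} on
partite and chromatic hypergraphs. They choose an extremal graph together with an
optimal vector, which is constant on classes of symmetric vertices. Then they
move vertices from one class to another and, in the same step, spread the weight
anew. We shall have two classes: a class of heavy symmetric vertices, and a class
of infinitely light ones. Suppose that some vertices belong to neither. We show
that either the lightest of them can be moved with no loss, mostly by merging it
into the light class, or the heaviest of them can be joined to the heavy class
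with a gain.

The changes of edges that accompany these moves are adapted from the generating
set and the pushing-pulling methods of Ahlswede and Khachatrian \cite{AK97},
\cite{AK99}; see also Filmus \cite{Fil17}. Lumping the light vertices together is
a device from \cite{BNY19}. The averaging arguments of \cite{AK97} and
\cite{AK99} are made for equal weights, and their role here is taken by Lemma
\ref{free} and Proposition \ref{key} below.

Like the conjecture, Theorem \ref{th1} puts no restriction on the order of $G$.
We have not resolved the finer question in which the order is prescribed.

\begin{problem}
Let $n>2r-t$. Is the largest Lagrangian of a $t$-intersecting $r$-graph of order
$n$ attained by the restriction of some $F_{i}$ to $[n]$?
\end{problem}

The next section contains the proofs of Theorems \ref{th1}--\ref{th3}.

\section{Proofs}

We use the AM-GM and Maclaurin inequalities, for which see \cite{HLP88}. We write
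$S+j$ for $S\cup\{j\}$, $S-j$ for $S\setminus\{j\}$, and $[a,b]$ for
$\{a,\ldots,b\}$. The weight of a family is the sum of the weights of its
members.

A family $\cG$ is \emph{shifted} if $S-j+h\in\cG$ whenever $j\in S\in\cG$,
$h\notin S$ and $h<j$. The following facts are standard; see Frankl \cite{Fra87}.

\begin{lemma}
\label{shift}Let $\cG$ be a $t$-intersecting family of subsets of $[n]$.

(I) If $x_{1}\geq\cdots\geq x_{n}\geq0$, there is a bijection from $\cG$ onto a
shifted $t$-intersecting family that preserves $|S|$ and does not decrease
$x^{S}$.

(II) If $\cG$ is shifted, $S,S'\in\cG$, $|S\cap S'|=t$ and $j\in S\cap S'$, then
$[j]\subset S\cup S'$.

(III) If $\cG$ is a shifted $r$-graph, then $|S\cap S'\cap[2r-t]|\geq t$ for all
$S,S'\in\cG$.
\end{lemma}

\begin{proof}
Clause (I) follows by repeating the shift operation, which preserves the
$t$-intersecting property \cite{Fra87}. In (II), if $h<j$ and $h\notin S\cup S'$,
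then $S-j+h$ meets $S'$ in only $t-1$ elements. For (III), take a counterexample
with $|S\cap S'|$ minimal. Some $j\in S\cap S'$ exceeds $2r-t$. As
$|S\cup S'|\leq2r-t$, some $h\leq2r-t$ lies outside $S\cup S'$. Then $S-j+h$ and
$S'$ form a smaller counterexample.
\end{proof}

The next lemma will be applied twice. Fix an integer $h$. Say that sets $T$ and
$T'$ \emph{clash} if they are disjoint and $|T|+|T'|\geq h$. A family is
\emph{free} if no two of its members, distinct or not, clash.

\begin{lemma}
\label{free}Let $V$ be a set of size $N\geq1$, let $X$ be a family of subsets of
$V$ with nonnegative weights $\omega(T)$, and let $0<\rho\leq1$. Suppose that for
every $T\in X$ with $|T|<N/2$ and every $j\in V\setminus T$, at least one of the
following holds:

(a) $T+j$ clashes with no member of $X$;

(b) $T+j\in X$ and $\omega(T+j)\geq\rho\,\omega(T)$.

\noindent Then $X$ has a free subfamily of weight at least $\omega(X)/(2+1/\rho)$.
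If $N$ is odd, it has one of weight at least $\omega(X)/(3/2+1/\rho)$.
\end{lemma}

\begin{proof}
Let $Z$ be the largest weight of a free subfamily, and call $T\in X$ \emph{small}
if $|T|<N/2$. The members of $X$ containing a given $j$ form a free family.
Averaging over $j$ gives
\begin{equation}
Z\geq\sum_{T\in X}\frac{|T|}{N}\,\omega(T). \label{z1}
\end{equation}
Next, fix $j$. For each small $T$ with $j\notin T$, select $T$ if (a) holds, and
select $T+j$ otherwise. The selected sets are distinct, and they form a free
family. Indeed, two sets containing $j$ do not clash. Also, if $T$ and $T'$ avoid
$j$ and $T$ clashes with $T'$ or with $T'+j$, then $T+j$ clashes with $T'$, so $T$
is not selected. Averaging over $j$ gives
\begin{equation}
\frac{Z}{\rho}\geq\sum_{T\text{ small}}\Big(1-\frac{|T|}{N}\Big)\omega(T).
\label{z2}
\end{equation}
The first assertion follows by adding (\ref{z2}) to twice (\ref{z1}). If $N$ is
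odd, the members of $X$ that are not small pairwise intersect, so their weight is
at most $Z$. The second assertion follows by adding half of this inequality to
(\ref{z1}) and (\ref{z2}).
\end{proof}

\subsection{Proof of Theorem \ref{th1}}

If $r=t$, then $G$ has at most one edge and the theorem is trivial. So fix
$r>t\geq1$. We set up some notation and establish three propositions before
turning to the theorem itself.

A \emph{configuration of order} $m$ is a triple $C=(\cG,\mathbf{x},w)$. Here
$\cG$ is a $t$-intersecting family of subsets of $[m]$ of size at most $r$, and
$x_{1},\ldots,x_{m},w$ are nonnegative numbers with sum $1$. The \emph{weight} of
a set $S$ and the \emph{value} of $C$ are
\[
\omega(S)=x^{S}\frac{w^{r-|S|}}{(r-|S|)!},\qquad P(C)=\sum_{S\in\cG}\omega(S),
\]
where $0^{0}=1$. The number $w$ stands for the total weight of the light
vertices. By spreading it evenly over more and more new vertices, we see that
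\begin{equation}
r!P(C)\leq\lambda(F_{i})\quad\text{if }m\leq t+2i\text{ and }|S|\geq t+i
\text{ for all }S\in\cG. \label{back}
\end{equation}

By compactness, the configurations of order $m$ have a largest value $P_{m}$.
Clearly $P_{m}\leq P_{m+1}$. Put $K=\lambda(F_{r-t})/r!$. Since $F_{r-t}$ is
complete, a configuration with $m\leq2r-t$ and $w=0$ has value at most $K$.

Call $C$ \emph{normal} if $x_{1}\geq\cdots\geq x_{m}$, the family $\cG$ is
shifted, and $\cG$ is closed under taking supersets of size at most $r$ in $[m]$.
By Lemma \ref{shift}(I), any configuration can be made normal without decreasing
the total weight of its sets of any given size.

\begin{proposition}
\label{red}Every $t$-intersecting $r$-graph $G$ satisfies
$\lambda(G)\leq r!P_{2r-t}$. Moreover,
\[
P_{2r-t}\leq\max\{K,P_{2r-t-2}\}.
\]
\end{proposition}

\begin{proof}
Put $M=2r-t$. We may assume that $G$ is finite and shifted, and has at least $M$
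vertices. By Lemma \ref{shift}(III), the intersections of its edges with $[M]$
form a $t$-intersecting family. Take an optimal vector, and let $w$ be its total
weight outside $[M]$. The $\kappa$-subsets $T$ of the outside vertices satisfy
$\sum x^{T}\leq w^{\kappa}/\kappa!$, and the first assertion follows.

Now let $(\cG,\mathbf{x},w)$ be normal, of order $M$ and value $P_{M}$. Put
$u=M-1$, $v=M$ and $Y=x_{u}+x_{v}+w$. If $Y=0$, then $P_{M}\leq P_{M-2}$. So let
$Y>0$, and put $a=x_{u}/Y$ and $b=x_{v}/Y$. A \emph{trace} is a set
$S=A\cap[M-2]$ with $A\in\cG$. For a trace $S$, write
\[
\kappa=\kappa(S)=r-|S|,\qquad\langle S\rangle=x^{S}Y^{\kappa}/\kappa!.
\]
Let $\cW$ be the family of traces with $\kappa=2$ and $S+u\notin\cG$. For $j=1,2$,
let $\cL_{j}$ be the family of traces with $\kappa=j$, $S+u\in\cG$ and
$S+v\notin\cG$. Let $\cR$ be the family of all other traces.

We claim that $\cR\cup\cL_{1}$ and $\cR\cup\cL_{2}$ are $t$-intersecting. Let
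$S,S'\notin\cW$ be traces with $|S\cap S'|<t$, and let $A,A'\in\cG$ be smallest
sets with these traces. Suppose that $u,v\in A$. Then $|A|\leq r-1$, because
$S\notin\cW$. Hence $|A\cup A'|\leq M-1$, and some $h\leq M-2$ lies outside
$A\cup A'$. Put $A''=A'-v+h$ if $v\in A'$, and $A''=A'$ otherwise. Then
$A\cap A''$ has exactly $t$ elements, one of which is $u$. By Lemma
\ref{shift}(II), $A\cup A''=[M]$, although $|A\cup A''|\leq M-1$.

This contradiction shows that each of $A,A'$ contains exactly one of $u,v$. Thus
$S+u,S'+u\in\cG$ and $|S\cap S'|=t-1$, which forces $S+v,S'+v\notin\cG$. By Lemma
\ref{shift}(II), $S\cup S'=[M-2]$, so $\kappa(S)+\kappa(S')=3$. Therefore one of
$S,S'$ is in $\cL_{1}$ and the other is in $\cL_{2}$, and the claim holds.

Write $L_{j}=\langle\cL_{j}\rangle$. Making the whole weight $Y$ light, we get
\begin{equation}
P_{M-2}\geq\langle\cR\rangle+\max\{L_{1},L_{2}\}. \label{r1}
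\end{equation}
Dividing $Y$ equally between $u$ and $v$, and taking all $r$-subsets of $[M]$, we
get
\begin{equation}
K\geq\sum_{\kappa(S)\leq1}\langle S\rangle+\frac{1}{2}\sum_{\kappa(S)=2}
\langle S\rangle, \label{r2}
\end{equation}
where the sums run over traces. Let $q=(a+b)^{2}$. We shall check, term by term,
that $P_{M}$ is at most $1-q$ times the right side of (\ref{r1}) plus $q$ times
the right side of (\ref{r2}).

A trace $S\in\cR$ contributes at most $(1-c_{\kappa})\langle S\rangle$ to
$P_{M}$. Here $c_{\kappa}$ is the probability that $u$ or $v$ is repeated in
$\kappa$ independent trials, each giving $u$ with probability $a$ and $v$ with
probability $b$. Nothing is needed for $\kappa\leq1$. Further,
$c_{2}=a^{2}+b^{2}\geq q/2$. Since $a^{3}+b^{3}\leq a^{2}-ab+b^{2}$, for
$\kappa\geq3$ we have
\[
c_{\kappa}\geq c_{3}=3(a^{2}+b^{2})-2(a^{3}+b^{3})\geq q.
\]
A trace $S\in\cW$ contributes $2ab\langle S\rangle\leq q\langle S\rangle/2$. For
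the remaining traces we need
\[
aL_{1}+2a(1-a)L_{2}\leq(1-q)\max\{L_{1},L_{2}\}+q(L_{1}+L_{2}/2).
\]
By piecewise linearity, it is enough to take $(L_{1},L_{2})=(1,0)$, $(0,1)$ and
$(1,1)$. The first two cases are clear. In the third, the left side equals
$1+(1-a)(2a-1)\leq1+a^{2}/4\leq1+q/2$. Proposition \ref{red} follows.
\end{proof}

Next we describe how the last vertex is merged into the light class. Let
$C=(\cG,\mathbf{x},w)$ be normal, with $w>0$ and $1\leq m\leq2r-t-2$. Put
\[
d=2r+2-t-m\geq4,\qquad Y=x_{m}+w,\qquad\theta=x_{m}/Y,\qquad
p_{j}(\kappa)=\binom{\kappa}{j}\theta^{j}(1-\theta)^{\kappa-j}.
\]
We often use that $p_{1}(\kappa)\leq(1-1/\kappa)^{\kappa-1}$ for $\kappa\geq2$.
This bound decreases with $\kappa$, and its first values are $1/2$, $4/9$,
$27/64$ and $256/625$.

For $S\subset[m-1]$ with $|S|=r-\kappa$, again write
$\langle S\rangle=x^{S}Y^{\kappa}/\kappa!$. Place $S$ in $\cI_{\kappa}$ if
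$S\in\cG$, and in $\cB_{\kappa}$ if $S\notin\cG$ and $S+m\in\cG$. Set
$I_{\kappa}=\langle\cI_{\kappa}\rangle$ and
$B_{\kappa}=\langle\cB_{\kappa}\rangle$. The family $\cB_{\kappa}$ is empty unless
$\kappa$ is a positive integer, and terms belonging to empty families are taken
to be zero. As $C$ is normal,
\begin{equation}
P(C)=\sum_{\kappa}\big(p_{0}(\kappa)+p_{1}(\kappa)\big)I_{\kappa}
+\sum_{\kappa}p_{1}(\kappa)B_{\kappa}. \label{val}
\end{equation}

\begin{proposition}
\label{merge}In this setting the following hold.

(I) If $S,S'\in\bigcup_{\kappa}(\cI_{\kappa}\cup\cB_{\kappa})$ and $|S\cap S'|<t$,
then $S\in\cB_{\kappa}$ and $S'\in\cB_{d-\kappa}$ for some $\kappa$.

(II) For every $t$-intersecting $\cK\subset\cB_{d/2}$, there is a configuration
$C'=(\cG',(x_{1},\ldots,x_{m-1}),Y)$ such that $\cK\subset\cG'$ and
\begin{equation}
P(C')=\sum_{\kappa}I_{\kappa}+\langle\cK\rangle
+\sum_{\kappa<d/2}\max\{B_{\kappa},B_{d-\kappa}\}. \label{new}
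\end{equation}

(III) The difference $P(C')-P(C)$ is at least
\[
\langle\cK\rangle-p_{1}(d/2)B_{d/2}+\sum_{\kappa}p_{2}(\kappa)I_{\kappa}
+\sum_{1\leq\kappa<d/2}\big(1-p_{1}(\kappa)-p_{1}(d-\kappa)\big)B_{d-\kappa},
\]
and all terms of these two sums are nonnegative.
\end{proposition}

\begin{proof}
In (I), neither $S$ nor $S'$ can belong to $\cG$. So $S+m$ and $S'+m$ are members
of $\cG$ with exactly $t$ common elements. By Lemma \ref{shift}(II),
$|S|+|S'|=m+t-2=2r-d$, as asserted.

For (II), let $\cG'$ consist of all $\cI_{\kappa}$, of $\cK$, and of the heavier
of $\cB_{\kappa}$ and $\cB_{d-\kappa}$ for each integer $\kappa<d/2$. This family
is $t$-intersecting by (I).

Clause (III) follows from (\ref{val}) and (\ref{new}), provided that
$p_{1}(\kappa)+p_{1}(d-\kappa)\leq1$ for $1\leq\kappa<d/2$. If $\kappa\geq2$, both
terms are at most $1/2$. If $\kappa=1$, then $p_{1}(1)=\theta$ and
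\[
p_{1}(d-1)=\frac{d-1}{d-2}\,p_{1}(d-2)(1-\theta)\leq1-\theta,
\]
which finishes the proof.
\end{proof}

Suppose from now on that $P_{2r-t}>K$, and let $m$ be the least integer with
$P_{m}=P_{2r-t}$. By Proposition \ref{red}, $t\leq m\leq2r-t-2$. A normal
configuration $C=(\cG,\mathbf{x},w)$ of order $m$ and value $P_{m}$ will be called
\emph{extremal}. In such a configuration $w>0$, since $P_{m}>K$. Also $x_{m}>0$,
by the choice of $m$. Thus every subset of $[m]$ of size at most $r$ has positive
weight, and so $\cG$ is \emph{maximal}: adding any such set destroys the
$t$-intersecting property.

\begin{proposition}
\label{key}Let $C$ be extremal. Then $m=t+2i$ for an integer $i\geq0$, so that
$d=2k$ with $k=r-t-i+1\geq2$, and $B_{k}>0$. Moreover, every $t$-intersecting
$\cK\subset\cB_{k}$ satisfies
\[
\langle\cK\rangle<\frac{B_{k}}{2+1/\eta},\qquad\text{where }
\eta=\min\{1,kx_{m}/w\}.
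\]
\end{proposition}

\begin{proof}
If $d$ were odd or $B_{d/2}=0$, then Proposition \ref{merge}(III) would give
$P_{m-1}\geq P_{m}$. This proves the first assertion. For the second we may
assume that $\cK\neq\varnothing$, whence $m\geq2$. Put
\[
f=\langle\cK\rangle/B_{k},\qquad\mu=k\theta,
\]
and note that $1/\eta=\max\{1,(1-\theta)/\mu\}$. We must show that
$1/f>2+1/\eta$.\medskip

\emph{Step 1: merging a second vertex.} Let $C'$ be given by Proposition
\ref{merge}(II). We claim that
\begin{equation}
P(C)>P(C')+\varepsilon\langle\cK\rangle,\qquad\text{where }\varepsilon=
\begin{cases}
\frac{1}{3}\min\{\mu,1\}^{2} & \text{if }k\geq3,\\
1/9 & \text{if }k=2,\ \theta>1/3,\\
0 & \text{if }k=2,\ \theta\leq1/3.
\end{cases}
\label{two}
\end{equation}
Make $C'$ normal, and apply Proposition \ref{merge} to the result, marking the new
quantities with primes. Now $d'=2k+1$, and
$s:=\theta'/(1-\theta')=x_{m-1}/Y\geq\theta$. The sets of size $r-k$ have total
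weight
\begin{equation}
p_{0}'(k)I_{k}'+p_{1}'(k+1)I_{k+1}'+p_{1}'(k+1)B_{k+1}'\geq\langle\cK\rangle.
\label{lev}
\end{equation}
Merging the vertex $m-1$ raises the value by at least
\begin{equation}
p_{2}'(k)I_{k}'+p_{2}'(k+1)I_{k+1}'+\big(1-p_{1}'(k)-p_{1}'(k+1)\big)B_{k+1}'.
\label{gain}
\end{equation}
Compare the coefficients in (\ref{gain}) with those in (\ref{lev}). The first two
ratios are $\binom{k}{2}s^{2}$ and $ks/2$, and both are at least $\varepsilon$.
For $k=2$ the third ratio is at least $(1-\frac{1}{2}-\frac{4}{9})/\frac{4}{9}
=\frac{1}{8}$. For $k\geq3$ it is at least $\frac{1}{3}$, because
\[
p_{1}'(k)+\tfrac{4}{3}p_{1}'(k+1)\leq1.
\]
Indeed, for $k\geq4$ the left side is at most
$\frac{27}{64}+\frac{4}{3}\cdot\frac{256}{625}<1$. For $k=3$, by the AM-GM
inequality, it is
\[
\frac{98}{27}\cdot\frac{18\theta'}{7}\,(1-\theta')^{2}\,\frac{25-16\theta'}{28}
\leq\frac{98}{27}\Big(\frac{81}{112}\Big)^{4}<1.
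\]
So $P_{m-2}\geq P(C')+\varepsilon\langle\cK\rangle$. Since $P(C)>P_{m-2}$, we get
(\ref{two}). Together with Proposition \ref{merge}(III), it yields
\begin{equation}
(1+\varepsilon)f<p_{1}(k). \label{f1}
\end{equation}

\emph{Step 2: optimality of $\theta$.} Vary $\theta$, keeping $Y$ and
$x_{1},\ldots,x_{m-1}$ fixed. The numbers $I_{\kappa}$ and $B_{\kappa}$ do not
change. As $C$ has maximum value and $0<\theta<1$, the derivative of (\ref{val})
vanishes. Subtract $\theta/2$ times this derivative from (\ref{val}), using
$\theta\,\partial p_{j}/\partial\theta=jp_{j}-(j+1)p_{j+1}$. The result is
\[
P(C)=\sum_{\kappa}\big(p_{0}(\kappa)+p_{1}(\kappa)+p_{2}(\kappa)\big)I_{\kappa}
+\sum_{\kappa}\psi(\kappa)B_{\kappa},\qquad\psi=\tfrac{1}{2}p_{1}+p_{2}.
\]
Clearly $\psi(\kappa)\leq1$. Also $\psi(\kappa)\leq\kappa\theta/2$, since
$\sum_{j}jp_{j}(\kappa)=\kappa\theta$. Thus, if $\mu\leq1$, then
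$\psi(\kappa)+\psi(2k-\kappa)\leq1$ for $1\leq\kappa<k$, and (\ref{new}) gives
$P(C')-P(C)\geq(f-\psi(k))B_{k}$. Finally,
\[
2\psi(k)=\mu\big(p_{0}(k-1)+p_{1}(k-1)\big)\leq\mu\big(1-p_{2}(k-1)\big).
\]
In view of (\ref{two}), we conclude that
\begin{equation}
\frac{1}{f}>\frac{2(1+\varepsilon)}{\mu\,(1-p_{2}(k-1))}\qquad\text{if }\mu\leq1.
\label{f2}
\end{equation}

\emph{Step 3: the case $k\geq3$.} If $\mu\geq1$, then $\eta=1$ and
$\varepsilon=1/3$. As $p_{1}(k)\leq4/9$, (\ref{f1}) gives $f<1/3$, as required.

Let $\mu<1$ and $k=3$. Then (\ref{f2}) reads
$1/f>2(1+3\theta^{2})/(3\theta(1-\theta^{2}))$. This bound exceeds both $3$ and
$2+(1-\theta)/(3\theta)$, since for $0<\theta<1/3$ we have
\begin{align*}
2(1+3\theta^{2})-9\theta(1-\theta^{2}) &=(1-3\theta)(2-3\theta-3\theta^{2})>0,\\
2(1+3\theta^{2})-(1+5\theta)(1-\theta^{2}) &=1-5\theta+7\theta^{2}+5\theta^{3}>0.
\end{align*}

Let $\mu<1$ and $k\geq4$. Then
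\[
p_{2}(k-1)\geq\frac{\mu^{2}}{2}\cdot\frac{k-2}{k-1}\Big(1-\frac{1}{k}\Big)^{k-1}
\geq\frac{\mu^{2}}{8},
\]
as the factor after $\mu^{2}/2$ is $9/32$ for $k=4$ and exceeds $3/(4e)$ for
$k\geq5$. Using $\mu^{3}\geq2\mu^{2}-\mu$, we find that
\[
2\Big(1+\frac{\mu^{2}}{3}\Big)-(1+2\mu)\Big(1-\frac{\mu^{2}}{8}\Big)
=1-2\mu+\frac{19}{24}\mu^{2}+\frac{\mu^{3}}{4}
\geq1-\frac{9}{4}\mu+\frac{31}{24}\mu^{2}>0.
\]
So (\ref{f2}) gives $1/f>2+1/\mu\geq2+1/\eta$.\medskip

\emph{Step 4: the case $k=2$.} If $\theta\leq1/3$, then
$1/\eta=(1-\theta)/(2\theta)$, and (\ref{f2}) gives
$1/f>1/\theta=1+2/\eta\geq2+1/\eta$.

Let $\theta>1/3$, so that $\eta=1$, and suppose that $f\geq1/3$. By Proposition
\ref{merge}(I) and the maximality of $\cG$, we have $B_{\kappa}=0$ for
$\kappa\geq4$. From (\ref{new}) and (\ref{two}),
\begin{equation}
P(C)>\sum_{\kappa}I_{\kappa}+\frac{10}{27}B_{2}+\max\{B_{1},B_{3}\}. \label{k1}
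\end{equation}
Since $m+2=2r-t$, we may also divide $Y$ equally among the vertices $m,m+1,m+2$
and take all $r$-subsets of $[m+2]$. This shows that
\begin{equation}
P(C)>K\geq I_{0}+I_{1}+B_{1}+\frac{2}{3}(I_{2}+B_{2})+\frac{2}{9}(I_{3}+B_{3}).
\label{k2}
\end{equation}
Put $\tau=\min\{\theta,1/2\}$ and $q=5\tau^{2}/2\leq5/8$. We obtain a
contradiction by checking that (\ref{val}) is at most $1-q$ times the right side
of (\ref{k1}) plus $q$ times the right side of (\ref{k2}).

The quantity $c_{\kappa}=1-p_{0}(\kappa)-p_{1}(\kappa)$ is nondecreasing in
$\kappa$ and in $\theta$. Hence
\[
c_{2}\geq\tau^{2}\geq\frac{q}{3},\qquad
c_{3}\geq\tau^{2}(3-2\tau)\geq\frac{7q}{9},\qquad
c_{\kappa}\geq\tau^{2}(6-8\tau+3\tau^{2})\geq q\quad(\kappa\geq4).
\]
This settles the coefficients of all $I_{\kappa}$. For $B_{2}$ we have
\[
2\theta(1-\theta)\leq2\tau(1-\tau)<\frac{10+20\tau^{2}}{27}
=\frac{10}{27}(1-q)+\frac{2}{3}q,
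\]
because $74\tau^{2}-54\tau+10>0$. It remains to see that
\[
p_{1}(1)B_{1}+p_{1}(3)B_{3}\leq(1-q)\max\{B_{1},B_{3}\}
+q\Big(B_{1}+\frac{2}{9}B_{3}\Big).
\]
It is enough to take $(B_{1},B_{3})=(1,0)$, $(1,1)$ and $(0,1)$. These cases follow
from $p_{1}(1)+p_{1}(3)\leq1$ and $p_{1}(3)\leq4/9\leq1-7q/9$. The proof of
Proposition \ref{key} is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
By Proposition \ref{red}, we must show that $r!P_{2r-t}\leq\lambda(F_{i})$ for
some $i$. If $P_{2r-t}\leq K$, take $i=r-t$. Otherwise let
$C=(\cG,\mathbf{x},w)$ be extremal, of order $m$. Let $\ell$ be the largest
integer in $[m]$ such that $\cG$ is invariant under all permutations of $[\ell]$.
By Maclaurin's inequality, replacing $x_{1},\ldots,x_{\ell}$ by their mean does
not decrease $P(C)$. So we may assume that $x_{1}=\cdots=x_{\ell}$. Let $i$, $k$
and $\eta$ be as in Proposition \ref{key}.

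If $\ell=m$, then every $S\in\cG$ satisfies $2|S|-m\geq t$, that is, $|S|\geq t+i$,
and the theorem follows from (\ref{back}). We assume that $\ell<m$ and derive a
contradiction.

For $1\leq b\leq\ell$ and $T\subset[\ell+2,m]$, define
\begin{align*}
\cU(b,T) &=\{A\cup T:\ A\subset[\ell],\ |A|=b\},\\
\cN(b,T) &=\{A\cup\{\ell+1\}\cup T:\ A\subset[\ell],\ |A|=b-1\}.
\end{align*}
Each of these families is contained in $\cG$ or is disjoint from it. Let $X_{b}$
consist of the sets $T$ with $\cU(b,T)\subset\cG$ and
$\cN(b,T)\cap\cG=\varnothing$. As $\cG$ is shifted but not symmetric on
$[\ell+1]$, some $X_{b}$ is nonempty. Fix such a $b$, and put $b'=\ell+t-b$. The
following observation is the basis of the method of \cite{AK99}.\medskip

\noindent\textbf{Claim.} \emph{Let $S\in\cN(b,T)$ with $T\in X_{b}$. Let $S'$
belong to $\cG$, or to $\cN(c,T'')$ for some $c$ and some $T''\in X_{c}$. If
$|S\cap S'|<t$, then $S'\in\cU(b',T')\cup\cN(b',T')$ for some $T'\in X_{b'}$
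disjoint from $T$.}\medskip

Suppose first that $S'\in\cG$. For each $j$ in the nonempty set
$[\ell]\setminus S$, the set $S_{j}=S-(\ell+1)+j$ belongs to $\cG$. Hence
$j\in S'$, $\ell+1\notin S'$ and $|S_{j}\cap S'|=t$. So $S_{j}\cup S'$ contains
$[\ell]$ and avoids $\ell+1$. By Lemma \ref{shift}(II),
$S_{j}\cap S'\subset[\ell]$. It follows that $|S'\cap[\ell]|=b'$, and that
$T'=S'\setminus[\ell]$ is disjoint from $T$. The set $S'-j+(\ell+1)$ meets $S_{j}$
in $t-1$ elements, so $T'\in X_{b'}$. If $S'\in\cN(c,T'')$, replace $\ell+1$ in
$S'$ by an element of $[\ell]\setminus S'$. This gives a member of $\cG$ and does
not increase $|S\cap S'|$, so the first case applies. The Claim is proved.

By the Claim and the maximality of $\cG$, the family $X_{b'}$ is nonempty. In
particular, $t\leq b,b'\leq\ell$. Put
\[
\gamma=\frac{\ell+t}{\ell-t+2}\cdot\frac{x_{\ell+1}}{x_{1}}.
\]
We shall prove two statements that contradict each other:\medskip

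(A) $\gamma>1$; moreover, if $\ell-t$ is even, then $\gamma>1/2+1/\eta$;

(B) if $\gamma>1$, then $\ell-t$ is even and $\gamma\leq1/2+1/\eta$.\medskip

To prove (A), consider the nonempty family $\cB_{k}$. It is invariant under the
permutations of $[\ell]$, and it consists of $(t+i-1)$-subsets of $[m-1]$. Two
subsets of this size have $t$ common elements if and only if their complements in
$[m-1]$, which have size $i$, intersect.

If $\ell=m-1$, then $\cG$ contains all $(t+i)$-subsets of $[m]$ that contain $m$.
Being shifted, it contains all $(t+i)$-subsets of $[m]$, and hence no smaller
set. Being closed under supersets, it is then symmetric on $[m]$, contrary to
$\ell<m$. Therefore $V=[\ell+1,m-1]$ has size $N=m-\ell-1\geq1$.

For $D\subset V$, let $\cS(D)$ be the family of $(t+i-1)$-sets $S\subset[m-1]$
with $V\setminus S=D$. Each of them omits $i-|D|$ elements of $[\ell]$. Let
\[
X=\{D\subset V:\ \varnothing\neq\cS(D)\subset\cB_{k}\},
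\]
and give $D$ the weight $\langle\cS(D)\rangle$, so that $X$ has weight $B_{k}$.
Define clashes with $h=2i-\ell$. Two nonempty families $\cS(D)$ and $\cS(D')$
contain sets with disjoint complements precisely when $D$ and $D'$ clash. Thus a
free subfamily of $X$ gives a $t$-intersecting subfamily of $\cB_{k}$ of the same
weight.

Let $D\in X$, $|D|<N/2$ and $j\in V\setminus D$. Then
\[
c:=i-|D|\geq i-\frac{N-1}{2}=\frac{\ell-t+2}{2}\geq1.
\]
So $\cS(D+j)$ is nonempty. Its members arise from those of $\cS(D)$ by replacing
$j$ with an element of $[\ell]$. As $\cG$ is shifted and symmetric on $[\ell]$,
the family $\cS(D+j)$ lies in $\cI_{k}$ or in $\cB_{k}$. In the first case, $D+j$
clashes with no member of $X$, by Proposition \ref{merge}(I). In the second case,
$D+j\in X$ and
\[
\frac{\langle\cS(D+j)\rangle}{\langle\cS(D)\rangle}
=\frac{c}{\ell-c+1}\cdot\frac{x_{1}}{x_{j}}\geq\frac{1}{\gamma}.
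\]
Hence Lemma \ref{free} applies with $1/\rho=\max\{1,\gamma\}$. Comparing it with
Proposition \ref{key}, we get $\max\{1,\gamma\}>1/\eta\geq1$, and so $\gamma>1$.
If $\ell-t$ is even, then $N$ is odd, and the same comparison gives
$3/2+\gamma>2+1/\eta$. This proves (A).

To prove (B), let $U_{b}>0$ be the total weight of the families $\cU(b,T)$ with
$T\in X_{b}$. For each such $T$,
\[
\omega(\cN(b,T))=\gamma_{b}\,\omega(\cU(b,T)),\qquad\text{where }
\gamma_{b}=\frac{b}{\ell-b+1}\cdot\frac{x_{\ell+1}}{x_{1}}.
\]
Define $U_{b'}$ and $\gamma_{b'}$ in the same way.

Suppose that $b\neq b'$. Add to $\cG$ all $\cN(b,T)$ with $T\in X_{b}$, and delete
all $\cU(b',T')$ with $T'\in X_{b'}$. By the Claim, the new family is
$t$-intersecting, and so $\gamma_{b}U_{b}\leq U_{b'}$. Symmetrically,
$\gamma_{b'}U_{b'}\leq U_{b}$. The function $z/(z-t+1)$ is log-convex for $z>t-1$,
and therefore
\[
1\geq\gamma_{b}\gamma_{b'}=\frac{b}{b-t+1}\cdot\frac{b'}{b'-t+1}
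\Big(\frac{x_{\ell+1}}{x_{1}}\Big)^{2}\geq\gamma^{2}.
\]
Thus $\gamma>1$ forces $b=b'=(\ell+t)/2$. Then $\ell-t$ is even and
$\gamma_{b}=\gamma$.

We now apply Lemma \ref{free} to $X_{b}$, with $h=0$ and with $\omega(\cU(b,T))$
as the weight of $T$. The ground set $[\ell+2,m]$ has odd size $N$. Let
$T\in X_{b}$, $|T|<N/2$ and $j\in[\ell+2,m]\setminus T$. Then
\[
\kappa:=r-b-|T|\geq r-\frac{\ell+t}{2}-\frac{N-1}{2}=k.
\]
So $\cU(b,T+j)\subset\cG$, and its weight is that of $\cU(b,T)$ multiplied by
$\kappa x_{j}/w\geq\eta$. If $T+j\in X_{b}$, this is condition (b) with
$\rho=\eta$. Otherwise $\cN(b,T+j)\subset\cG$. There are a $b$-subset and a
$(b-1)$-subset of $[\ell]$ with only $t-1$ common elements. Hence $T+j$ meets
every member of $X_{b}$, which is condition (a).

The lemma gives a family $\cC\subset X_{b}$ of pairwise intersecting nonempty
sets, of weight $Z\geq U_{b}/(3/2+1/\eta)$. Add to $\cG$ all $\cN(b,T)$ with
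$T\in\cC$, and delete all $\cU(b,T)$ with $T\in X_{b}\setminus\cC$. By the Claim,
the new family is $t$-intersecting, and so $\gamma Z\leq U_{b}-Z$. Therefore
$1+\gamma\leq3/2+1/\eta$, which proves (B).

Since (A) and (B) cannot both hold, $\ell=m$. This proves Theorem \ref{th1}.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}

\begin{proof}
Let $m=t+2i$ and $R=\prod_{j=i+1}^{m}(j/m)$. The last factor in (\ref{Fi}) is
nonincreasing in $b$ and equals $R$ for $b=t+i$. Hence $\lambda(F_{i})\leq R$,
with equality if $r=t+i$. For $0<s\leq m$, put $y=(1-\alpha)m/s$. Since
$\log(1-\alpha)=-2\alpha$, we have
\[
\Phi(s):=\int_{s}^{m}\log\frac{z}{m}\,dz=s-m+s\log\frac{m}{s}
=-\alpha(m-2s)-s(y-1-\log y).
\]
Note that $0\leq y-1-\log y\leq(y-1)^{2}/y$.

As the logarithm increases, $\log R\leq\Phi(i+1)\leq-\alpha(t-2)$. Since
$e^{2\alpha}=1/(1-\alpha)<5$, clause (I) follows from Theorem \ref{th1}.

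For (II), take $i=\lceil(1-\alpha)t/(2\alpha-1)\rceil\geq1$ and $r=t+i$. Then
$m\geq3$ and $|(1-\alpha)m-i|<2\alpha-1<0.6$. Consequently,
\[
\log R\geq\Phi(i)\geq-\alpha t-\frac{((1-\alpha)m-i)^{2}}{(1-\alpha)m}
>-\alpha t-0.6>-\alpha t-\log2.
\]
So the complete $r$-graph on $m=2r-t$ vertices has the required Lagrangian.
\end{proof}

\subsection{Proof of Theorem \ref{th3}}

\begin{proof}
A homomorphism of $r$-graphs is a map of vertices that takes edges to edges. We
use the following standard fact; see \cite{Kee11}. The Tur\'{a}n density of a
finite family of $r$-graphs is the supremum of $\lambda(G)$ over the finite
$r$-graphs $G$ that receive no homomorphism from any member of the family.

In $H_{s}^{r}$, any two vertices of the two initial edges lie in a common edge.
So a homomorphism is injective on these vertices, and its image has two edges
with exactly $s$ common vertices. Hence, for $s<t$, there is no homomorphism from
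$H_{s}^{r}$ to a subgraph of $F_{i}$. This gives the lower bound.

Conversely, let $G$ receive no homomorphism from $H_{0}^{r},\ldots,H_{t-1}^{r}$.
Following Frankl and R\"{o}dl \cite{FR84}, take an optimal vector for
$\lambda(G)$ with smallest support, and let $G'$ be induced by this support. Any
two vertices of $G'$ lie in an edge of $G'$, for otherwise the weight of one could
be moved to the other without loss. If two edges of $G'$ had exactly $s<t$ common
vertices, they would therefore extend to a homomorphic image of $H_{s}^{r}$. So
$G'$ is $t$-intersecting, and Theorem \ref{th1} gives
$\lambda(G)=\lambda(G')\leq\max_{i}\lambda(F_{i})$.
\end{proof}

\end{document}
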